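\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{preprob}{Problem}
\newenvironment{problem}{\preprob\rm}{\endpreprob}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1}\ }{\hfill$\Box$\par\medskip}

\newcommand{\NS}{\mathrm{NS}}
\newcommand{\rank}{\mathop{\mathrm{rank}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GF}{\mathrm{GF}}

\begin{document}

\title{Primitive Permutation Groups with Linearly Many Non-synchronizing Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a permutation group of degree $n$. An integer $k<n$ is a non-synchronizing rank of $G$ if there is a transformation $t$ of rank $k$ such that the semigroup $\langle G,t\rangle$ contains no constant map. Ara\'ujo, Bentz, Cameron, Royle and Schaefer found primitive groups with about $\sqrt n$ non-synchronizing ranks, and asked whether the number is always $o(n)$. In the first part of this paper we show that it is not. Every non-synchronizing primitive group gives rise to primitive groups with linearly many such ranks, all occurring in a single semigroup $\langle G,t\rangle$. There are even primitive groups of arbitrarily large degree for which every integer from an absolute constant up to a fixed fraction of $n$ is a non-synchronizing rank. In the second part we construct basic primitive groups with at least $n^{1/16}$ non-synchronizing ranks. We close with some problems.
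\end{abstract}

\section{Introduction}

A permutation group $G$ on a set $\Omega$ of cardinality $n$ is said to \emph{synchronize} a map $t:\Omega\to\Omega$ if the semigroup $\langle G,t\rangle$ contains a constant map. The group is \emph{synchronizing} if it synchronizes every non-permutation. The \emph{rank} of $t$ is $|\Omega t|$, and $t$ is \emph{uniform} if all its kernel classes have the same size. We write $\NS(G)$ for the set of \emph{non-synchronizing ranks} of $G$: the integers $k<n$ such that $G$ fails to synchronize some map of rank $k$.

An imprimitive group with $m$ blocks has $m,\ldots,n-1\in\NS(G)$, and so has at least $n/2$ non-synchronizing ranks. Primitive groups were expected to have very few. Ara\'ujo, Bentz, Cameron, Royle and Schaefer \cite{abcrs} asked whether $|\NS(G)|=o(n)$ for primitive $G$. Our first goal is to answer this question in the negative, by means of the following theorems. Wreath products act on Cartesian powers in their product action.

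\begin{theorem}\label{linear}
Let $G_0$ be a primitive group of degree $N$ which is not synchronizing. There is a constant $c>0$, depending only on $N$, with the following property. For every transitive group $K\le S_a$, the primitive group $G=G_0\wr K$ of degree $n=N^a$ has at least $cn$ non-synchronizing ranks.

Moreover, there is a single map $t$ such that $\langle G,t\rangle$ contains no constant map, but contains non-permutations of at least $cn$ different ranks.
\end{theorem}

\begin{theorem}\label{nine}
The primitive group $G=(S_3\wr S_2)\wr S_a$ of degree $n=9^a$ satisfies
\[
|\NS(G)|\ \ge\ \frac{9^{a-1}-(2a-7)3^{a-1}-2}{4}\ =\ \Bigl(\frac1{36}-o(1)\Bigr)n .
\]
\end{theorem}

\begin{theorem}\label{every}
Let $m\ge64$ be a power of $2$, and let $P$ be a Sylow $2$-subgroup of $S_m$. The primitive group $S_4\wr P$ of degree $n=4^m$ fails to synchronize some map of rank $k$, for every integer $k$ with
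\[
2^{32}+4\ \le\ k\ \le\ 2^{-32}\,n .
\]
\end{theorem}

\begin{theorem}\label{third}
For $b\ge2$, the primitive group $(S_3\wr S_b)\wr S_2$ of degree $n=9^b$ fails to synchronize a non-uniform map of rank $(n-2\sqrt n)/3$.
\end{theorem}

The order of magnitude in the first three theorems is of course best possible. We have not tried to optimize the constants in Theorem~\ref{every}.

All these groups are non-basic, that is, they preserve a Hamming graph. In the second part we show that the number of non-synchronizing ranks can still grow like a power of $n$ when this is forbidden.

\begin{theorem}\label{basic}
For every prime $p\ge17$ there is a basic primitive group of affine type and degree $n=p^{16}$ with at least $n^{1/16}$ non-synchronizing ranks.
\end{theorem}

These results belong to the programme of describing the semigroups $\langle G,t\rangle$ in terms of the group $G$ and the rank of $t$. For several properties the dependence on the rank is very orderly. Ara\'ujo, Bentz and Cameron \cite{abc} showed that $\langle G,t\rangle$ is strongly factorizable for all maps $t$ of rank $k$ precisely when $G$ has an ordered transversal property. That property passes from $k$ to $k-1$, and for $k=2$ it is primitivity.

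Synchronization came into the subject from the \v{C}ern\'y conjecture on automata \cite{as}; see the surveys \cite{acs,cameron}. Here too primitivity is decisive at both ends of the range of ranks. A primitive group synchronizes every map of rank $2$ (Neumann \cite{neumann}) and every map of rank $n-1$ (Rystsov \cite{rystsov}). Ara\'ujo and Cameron \cite{ac} added the maps of rank $n-2$ and the non-uniform maps of ranks $3$ and $4$, and ranks $n-3$ and $n-4$ were settled in \cite{abcrs}.

The closest earlier work on the intermediate ranks is also in \cite{abcrs}. That paper gives the first primitive groups which fail to synchronize a non-uniform map, and constructs primitive groups with about $\sqrt n$ non-synchronizing ranks. The construction maps an invariant graph onto the Cartesian square of a complete graph, and then maps this square back using a pair of Latin squares. We borrow this device in Subsection~\ref{s:every} and Section~\ref{s:basic}.

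Our linear bounds come from a different source, the OR power of a graph. After one coordinate of an OR power has been collapsed onto a clique, the remaining coordinates can be treated differently over each vertex of that clique. Repeating this step gives an endomorphism for every complete prefix code, and the level sizes of the code tree act as digits of the rank. OR powers and prefix codes are familiar together in zero-error source coding \cite{ao}.

We do not settle the conjecture of \cite{abcrs} that a primitive group synchronizes every non-permutation of rank greater than $n/2$. Our results show that, if it is true, the bound $n/2$ can be lowered by at most a constant factor, even for non-uniform maps.

Section~\ref{s:or} contains the construction. In Section~\ref{s:wreath} we apply it to wreath products and prove Theorems~\ref{linear}--\ref{third}. Section~\ref{s:basic} deals with basic groups, and Section~\ref{s:problems} lists some open problems.

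\section{Endomorphisms of OR powers}\label{s:or}

\subsection{Graphs and synchronization}

Graphs are finite, undirected and loopless. A \emph{homomorphism} is a map of vertices which takes edges to edges, and an \emph{endomorphism} is a homomorphism from a graph to itself. We write $\omega(\Gamma)$ and $\chi(\Gamma)$ for the clique number and the chromatic number of $\Gamma$. The following facts are standard; see \cite{acs} or \cite[Section 4]{cameron}.

\begin{prop}\label{graphs}
Let $G$ be a permutation group of degree $n$.
\begin{enumerate}
\item[(a)] If $G$ preserves a graph $\Gamma$ with at least one edge, then $G$ synchronizes no endomorphism of $\Gamma$.
\item[(b)] If $G$ is not synchronizing, then it preserves a graph $\Gamma$ with $1<\omega(\Gamma)=\chi(\Gamma)<n$.
\end{enumerate}
\end{prop}

For (a), note that every element of the generated semigroup is an endomorphism, and a constant map is not.

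We also use the fact that $G_0\wr K$ is primitive whenever $G_0$ is primitive but not regular and $K$ is transitive \cite[Lemma 2.7A]{dm}. A regular primitive group has prime degree and is therefore synchronizing \cite{acs}. Hence all the wreath products in Theorems~\ref{linear}--\ref{third} are primitive.

\subsection{The construction}

In this subsection $\Gamma$ is a graph on a set $\Delta$ of $N$ vertices, with
\[
1<\omega(\Gamma)=\chi(\Gamma)=r<N .
\]
We fix a clique $\{v_1,\ldots,v_r\}$ and a proper colouring $\gamma:\Delta\to\{1,\ldots,r\}$ with $\gamma(v_i)=i$.

The \emph{OR power} $\Gamma^{\vee a}$ has vertex set $\Delta^a$. Two tuples are adjacent if they are adjacent in at least one coordinate. The graph $\Gamma^{\vee0}$ has a single vertex. If a group $G_0$ preserves $\Gamma$, then $G_0\wr S_a$ preserves $\Gamma^{\vee a}$.

\begin{lemma}\label{step}
Let $a\ge1$, and let $\phi_1,\ldots,\phi_r$ be any endomorphisms of $\Gamma^{\vee(a-1)}$. Then the map
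\[
(x,z)\ \mapsto\ \bigl(v_{\gamma(x)},\,z\phi_{\gamma(x)}\bigr)\qquad(x\in\Delta,\ z\in\Delta^{a-1})
\]
is an endomorphism of $\Gamma^{\vee a}$, of rank $\rank\phi_1+\cdots+\rank\phi_r$.
\end{lemma}

\begin{proof}
Let $(x,z)$ and $(x',z')$ be adjacent. If $\gamma(x)\ne\gamma(x')$, their images are adjacent in the first coordinate. If $\gamma(x)=\gamma(x')=i$, then $x$ and $x'$ are not adjacent. So $z$ is adjacent to $z'$, and hence $z\phi_i$ is adjacent to $z'\phi_i$. Finally, the image of the map is the disjoint union of the sets $\{v_i\}\times\Delta^{a-1}\phi_i$.
\end{proof}

The hypothesis of the next result is Kraft's equality for the word lengths $a-\ell_i$ of a complete prefix code.

\begin{prop}\label{kraft}
Let $\ell_1,\ldots,\ell_s$ be non-negative integers with
\[
r^{\ell_1}+\cdots+r^{\ell_s}=r^a,
\]
and let $\phi_i$ be an endomorphism of $\Gamma^{\vee\ell_i}$ for each $i$. Then $\Gamma^{\vee a}$ has an endomorphism of rank $\rank\phi_1+\cdots+\rank\phi_s$.
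\end{prop}

\begin{proof}
We use induction on $a$, the case $s=1$ being trivial. If $s>1$, order the indices so that $a-1\ge\ell_1\ge\cdots\ge\ell_s$. The term $r^{\ell_i}$ divides both $r^{a-1}$ and the sum of the preceding terms. So the partial sums do not jump over any multiple of $r^{a-1}$, and the terms fall into $r$ consecutive groups, each with sum $r^{a-1}$. Apply the inductive hypothesis to each group, and combine the resulting maps by Lemma~\ref{step}.
\end{proof}

\section{Non-synchronizing ranks of wreath products}\label{s:wreath}

\subsection{Linearly many ranks in one semigroup}

Let $G_0$ be as in Theorem~\ref{linear}. Choose a $G_0$-invariant graph $\Gamma$ by Proposition~\ref{graphs}(b), and keep the notation of Section~\ref{s:or}. Let $\rho$ be the endomorphism $x\mapsto v_{\gamma(x)}$ of $\Gamma$, and put $B=\gamma^{-1}(1)$. Let $t_0$ be the identity map on $\Delta^0$, and for $a\ge1$ define $t_a$ on $\Delta^a$ by
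\[
(x,z)t_a=\begin{cases}(x\rho,\ z\,t_{a-1})&\text{if }x\in B,\\ (x\rho,\ z)&\text{if }x\notin B.\end{cases}
\]
By Lemma~\ref{step}, $t_a$ is an endomorphism of $\Gamma^{\vee a}$.

We shall follow the images of products of conjugates of $t_a$. A \emph{shape} is a rooted tree in which every internal node has exactly $r$ children. The root has depth $0$. We define the \emph{tree sets} in $\Delta^a$, each given together with a shape, by recursion on $a$:
\begin{itemize}
\item $\Delta^a$ is a tree set, whose shape is a single leaf;
\item if $a\ge1$, $C$ is an $r$-clique of $\Gamma$, and $T_v\subseteq\Delta^{a-1}$ is a tree set for each $v\in C$, then $\bigcup_{v\in C}\{v\}\times T_v$ is a tree set; its shape is a root with the shapes of the $T_v$ attached.
\end{itemize}
A leaf at depth $j$ accounts for $N^{a-j}$ points. Making that leaf internal replaces them by $rN^{a-j-1}$ points. So a tree set $T$ whose shape has $y_j$ internal nodes at depth $j$ satisfies
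\begin{equation}\label{size}
|T|=N^a-(N-r)\sum_{j=0}^{a-1}y_jN^{a-1-j}.
\end{equation}

To \emph{grow} a leaf is to make it internal, then to make one of its new children internal, and so on down to depth $a-1$. Growing a leaf of depth $a$ changes nothing.

\begin{lemma}\label{grow}
Let $T\subseteq\Delta^a$ be a tree set, and let $\lambda$ be a leaf of its shape. There is $g\in G_0^a$ such that $Tg^{-1}t_ag$ is a tree set whose shape is obtained, up to isomorphism, by growing $\lambda$.
\end{lemma}

\begin{proof}
We use induction on $a$, the case $a=0$ being trivial. If $T=\Delta^a$, take $g=1$. The definition of $t_a$ shows that its image has the required shape.

Otherwise $T=\bigcup_{v\in C}\{v\}\times T_v$, and $\lambda$ belongs to the shape of $T_u$ for some $u\in C$. Choose $g'\in G_0^{a-1}$ for $T_u$ and $\lambda$ by induction. By transitivity, choose $g_1\in G_0$ with $u\in Bg_1$. Put $g=(g_1,g')$ and $\rho'=g_1^{-1}\rho g_1$. Then
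\[
(x,z)g^{-1}t_ag=\begin{cases}(x\rho',\ z\,g'^{-1}t_{a-1}g')&\text{if }x\in Bg_1,\\ (x\rho',\ z)&\text{if }x\notin Bg_1.\end{cases}
\]
Since $\rho'$ is an endomorphism, it maps $C$ bijectively onto an $r$-clique. Since $Bg_1$ is an independent set, $u$ is the only vertex of $C$ in it. So the image of $T$ is a tree set in which $T_u$ has been replaced by $T_ug'^{-1}t_{a-1}g'$, while the other sets $T_v$ are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Put $t=t_a$. By Proposition~\ref{graphs}(a), $\langle G,t\rangle$ contains no constant map. Consequently the rank of any non-permutation in this semigroup belongs to $\NS(G)$.

Consider integers $y_0,\ldots,y_{a-1}$ with
\begin{equation}\label{digits}
y_0=1,\qquad y_{j-1}\le y_j\le ry_{j-1}\quad(1\le j\le a-1).
\end{equation}
There is a shape of height $a$, with $y_j$ internal nodes at depth $j$, in which every internal node of depth less than $a-1$ has an internal child. The internal nodes of this shape form a union of paths from the root to depth $a-1$. So the shape can be obtained from a single leaf by growing leaves one at a time. By Lemma~\ref{grow}, some product of conjugates of $t$ has as its image a tree set of this shape. The rank of that product is given by (\ref{size}), and is less than $n$.

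Let $e$ be the least integer with $2^e\ge2N$, so that $r^e\ge2N$, and put $c=N^{-e-1}$. If $a\le e+1$, then $cn\le1$ and $t$ itself suffices. Otherwise put $y_j=r^j$ for $j\le e$, and choose the remaining terms arbitrarily subject to
\[
r^e+(i-1)N\ \le\ y_{e+i}\ <\ r^e+iN\qquad(1\le i\le a-1-e).
\]
The sequence is increasing. We also have $y_{e+1}<r^e+N\le2y_e$, and for $i\ge1$
\[
y_{e+i+1}<r^e+(i+1)N\le2\bigl(r^e+(i-1)N\bigr)\le2y_{e+i}.
\]
So (\ref{digits}) holds. Each of the last $a-1-e$ terms ranges freely over $N$ consecutive integers. By the uniqueness of expansions in base $N$, the $N^{a-1-e}=cn$ resulting values of (\ref{size}) are distinct.
\end{proof}

\subsection{An explicit density}\label{s:nine}

For $b\ge2$, let $\Lambda_b$ be the graph on $\GF(3)^b$ in which two vectors are adjacent if they differ in at least two coordinates. It is preserved by $S_3\wr S_b$. The vectors with coordinate sum zero form a clique, and deleting the last coordinate is a proper colouring. So Section~\ref{s:or} applies to $\Lambda_b$, with $N=3^b$ and $r=3^{b-1}$.

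\begin{proof}[Proof of Theorem~\ref{third}]
Apply Lemma~\ref{step} to $\Lambda_b$ with $a=2$. Let $\phi_1$ be the map $x\mapsto v_{\gamma(x)}$, and let the other $\phi_i$ be the identity. The resulting endomorphism has rank
\[
r+(r-1)N=(n-2\sqrt n)/3 .
\]
It has kernel classes of size $9$ and of size $3$.
\end{proof}

For Theorem~\ref{nine} we take $b=2$ and count the available ranks more carefully. Let $D_d(u)$ be the set of sums $\sum_{j=1}^dy_j9^{d-j}$, where the $y_j$ are non-negative integers with $y_1\le u$ and $y_{j+1}\le3y_j$. Thus $D_0(u)=\{0\}$, and for $d\ge1$
\begin{equation}\label{rec}
D_d(u)=\bigcup_{i=0}^{u}\bigl(i\,9^{d-1}+D_{d-1}(3i)\bigr).
\end{equation}
Put $m_d=(9^d-3^d)/6$. Then $m_d=9^{d-1}+3m_{d-1}$, and the largest element of $D_d(u)$ is $um_d$.

\begin{lemma}\label{count}
\begin{enumerate}
\item[(a)] For $u\ge3$, the set $D_d(u)$ contains every integer in $(3m_d-3^d,\ um_d]$.
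\item[(b)] $|D_d(3)|\ge\bigl(9^d+(5-2d)3^d-2\bigr)/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is clear for $d=0$ and $d=1$, so let $d\ge2$. By induction, for $i\ge3$ the $i$th set in (\ref{rec}) contains every integer in the interval
\[
\bigl(\,i\,9^{d-1}+3m_{d-1}-3^{d-1},\ \ im_d\,\bigr].
\]
For $i=3$ the left endpoint equals $3m_d-9^{d-1}$, which is at most $3m_d-3^d$. For $i\ge4$ the left endpoint is at most $(i-1)m_d$, because
\[
9^{d-1}-3^{d-1}=6m_{d-1}\le(3i-6)m_{d-1}.
\]
So these intervals cover the required range.

(b) Put $s_d=|D_d(3)|$. By (a), $|D_d(u)|\ge s_d+(u-3)m_d$ for $u\ge3$. For $u=3$ the four sets in (\ref{rec}) are disjoint, since the $i$th lies in $[i\,9^{d-1},im_d]$ and $2m_d<3\cdot9^{d-1}$. Hence
\[
s_d\ \ge\ 1+3s_{d-1}+9m_{d-1},\qquad s_0=1 .
\]
The expression in (b) satisfies this recurrence with equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nine}]
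Let $y_0=1$ and $y_a=0$, and let $0\le y_j\le3y_{j-1}$ for $1\le j\le a-1$. The following sum telescopes:
\[
\sum_{j=1}^a(3y_{j-1}-y_j)\,3^{a-j}=3^a .
\]
We may therefore apply Proposition~\ref{kraft} to $\Lambda_2$, taking $3y_{j-1}-y_j$ copies of the identity map of $\Lambda_2^{\vee(a-j)}$ for each $j$. This gives an endomorphism of $\Lambda_2^{\vee a}$ of rank
\[
\sum_{j=1}^a(3y_{j-1}-y_j)\,9^{a-j}=\frac n3-6\sum_{j=1}^{a-1}y_j9^{a-1-j}.
\]
So $|\NS(G)|\ge|D_{a-1}(3)|$, and Lemma~\ref{count}(b) completes the proof.
\end{proof}

For example, when $n=81$ we obtain the ranks $9$, $15$, $21$ and $27$.

\subsection{Maps of every rank}\label{s:every}

The ranks found above for a given graph lie in one residue class modulo $N-r$. To reach every integer we need a graph $\Gamma$ with further endomorphisms, and we use one of the graphs of \cite{abcrs}.

Let $\Gamma$ have vertex set $\mathbb Z_4^4$. Two vertices are adjacent if the set of coordinates in which they differ is exactly $\{1,2\}$ or exactly $\{3,4\}$. The vertices $(x,x,0,0)$ form a clique. Along any edge exactly one of $x_1$ and $x_3$ changes, so $x_1+x_3$ is a proper colouring. Thus $N=256$ and $r=4$.

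For the same reason, any two Latin squares $L,L'$ of order $4$ define an endomorphism
\[
x\ \mapsto\ \bigl(L(x_1,x_3),\,L'(x_1,x_3),\,0,\,0\bigr).
\]
Its rank is the number of distinct pairs seen when the squares are superimposed. Consider the squares
\[
L_1=\begin{pmatrix}0&1&3&2\\1&0&2&3\\2&3&0&1\\3&2&1&0\end{pmatrix},\quad
L_2=\begin{pmatrix}0&1&2&3\\1&0&3&2\\2&3&0&1\\3&2&1&0\end{pmatrix},\quad
L_3=\begin{pmatrix}0&3&2&1\\1&0&3&2\\2&1&0&3\\3&2&1&0\end{pmatrix}.
\]
Besides the four pairs $ii$, the squares $L_1,L_2$ give the pairs $23,32$, and the squares $L_1,L_3$ give the pairs $13,21,23,31,32$. So $\Gamma$ has endomorphisms of ranks $6$ and $9$.

\begin{lemma}\label{interval}
For $a\ge6$, the graph $\Gamma^{\vee a}$ has an endomorphism of rank $k$ for every integer $k$ with $4^a+4\le k\le256^{a-4}$.
\end{lemma}

\begin{proof}
Put $b_j=256^j-4^j$. Every $b_j$ is a multiple of $b_1=252$. Since $b_j\ge4^{j-1}b_1$, we have
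\[
b_{j+1}=256\,b_j+4^jb_1\le260\,b_j .
\]

Write $k-4^a=u+w$, where $4\le u\le255$ and $w$ is a non-negative multiple of $252$. Then $w<b_{a-4}$. Dividing $w$ successively by $b_{a-5},\ldots,b_1$ gives
\[
w=\sum_{j=1}^{a-5}x_jb_j,\qquad0\le x_j<260 .
\]
Also $u=2\alpha+5\beta$ for some non-negative integers $\alpha,\beta$ with $\alpha+\beta\le128$. Now
\[
4(\alpha+\beta)+\sum_{j=1}^{a-5}x_j4^j\ \le\ 512+520\cdot4^{a-5}\ \le\ 4^a .
\]
Let $x_0$ be the difference between the right-hand and left-hand expressions.

Apply Proposition~\ref{kraft} to $\alpha$ endomorphisms of $\Gamma$ of rank $6$, to $\beta$ endomorphisms of $\Gamma$ of rank $9$, and to $x_j$ copies of the identity map of $\Gamma^{\vee j}$ for $0\le j\le a-5$. The resulting endomorphism has rank
\[
6\alpha+9\beta+\sum_{j=0}^{a-5}x_j256^j\ =\ 4^a+2\alpha+5\beta+\sum_{j=1}^{a-5}x_jb_j\ =\ k .
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{every}]
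Write $P_s$ for a Sylow $2$-subgroup of $S_s$. When $s$ and $s'$ are powers of $2$, we have $P_{ss'}=P_s\wr P_{s'}$ in its imprimitive action. Let $a$ be a power of $2$ with $16\le a\le m/4$. The graph $\Gamma$ is preserved by $S_4\wr P_4$, so $\Gamma^{\vee a}$ is preserved by $S_4\wr P_{4a}$.

Let $\Sigma$ be the direct product of $m/(4a)$ copies of $\Gamma^{\vee a}$, in which two tuples are adjacent if they are adjacent in every coordinate. Then $\Sigma$ is a graph on $\mathbb Z_4^m$ preserved by $G=S_4\wr P_m$. The first projection $\Sigma\to\Gamma^{\vee a}$ is a surjective homomorphism, and the diagonal map $\Gamma^{\vee a}\to\Sigma$ is an injective one. So every rank of an endomorphism of $\Gamma^{\vee a}$ is also the rank of an endomorphism of $\Sigma$.

By Lemma~\ref{interval}, $\NS(G)$ contains every integer in $I_a=[4^a+4,\,256^{a-4}]$. For $a\ge16$ we have $4^{2a}+4\le256^{a-4}$, so $I_a$ and $I_{2a}$ overlap. Finally, $I_{16}$ begins at $2^{32}+4$, and $I_{m/4}$ ends at $2^{-32}n$.
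\end{proof}

\subsection{A limitation}

The graphs of Subsection~\ref{s:nine} cannot be used to refute the conjecture on ranks greater than $n/2$. For these graphs the rank in Theorem~\ref{third} is asymptotically best possible.

\begin{prop}\label{limit}
Let $b\ge2$ and $n=3^{ab}$. An endomorphism of $\Lambda_b^{\vee a}$ which is not a permutation has rank at most $n/3$.
\end{prop}

\begin{proof}
A \emph{line} is a set of three vectors of $\GF(3)^b$ which agree outside one coordinate. A \emph{box} is a product of $a$ lines, and a \emph{sub-box} is a product of $a$ sets, each a line or a point. The sub-boxes are precisely the non-empty intersections of boxes. Boxes are independent sets of $\Lambda_b^{\vee a}$, and every independent set lies in a box.

Let $f$ be an endomorphism. Any box belongs to a partition of the vertex set into $n/3^a$ boxes. The preimages of these boxes are independent sets, each of size at most $3^a$, and they cover all $n$ vertices. So the preimage of a box is a box, and the preimage of a sub-box is a sub-box or is empty. In particular, every kernel class has size a power of $3$. It remains to show that if one kernel class is a singleton, then $f$ is a permutation.

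Let $z$ have exactly one preimage. Let $C$ be a box containing $z$, and let $C'=Cf^{-1}$. Identify each of $C$ and $C'$ with $\{1,2,3\}^a$. A given coordinate of $f|_{C'}$ partitions $C'$ into at most three sub-boxes. As their sizes are powers of $3$, there is either one part or three parallel hyperplanes. So each coordinate of $f|_{C'}$ is constant, or is a bijective function of a single coordinate of $C'$. Hence all non-empty fibres of $f|_{C'}$ have the same size, which must be $1$. Since $|C|=|C'|$, every point of $C$ has exactly one preimage. Any two vertices are linked by a chain of intersecting boxes, so $f$ is a permutation.
\end{proof}

\section{Basic groups}\label{s:basic}

Let $V$ be a vector space over a field of prime order, and let $H\le\mathrm{GL}(V)$. The affine group $V\rtimes H$ is primitive if and only if $H$ is irreducible. It is then basic if and only if $H$ preserves no decomposition of $V$ as a direct sum of two or more non-zero subspaces \cite[Section 2]{cameron}.

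Fix a prime $p\ge17$ and put $F=\GF(p^2)$. Let $M$ be the space of $\GF(p)$-linear maps $F\to F$. The group $\SL(2,p)\times\SL(2,p)$ acts on $M$ by left and right multiplication. Let $W$ be the quotient of $\GF(p)^5$ by the constant vectors, and let $w_1,\ldots,w_5\in W$ be the images of the standard basis vectors. These five vectors are permuted by $S_5$. Put
\[
V=M\otimes W,\qquad H=\SL(2,p)\times\SL(2,p)\times S_5,
\]
and let $G$ be the permutation group on $V$ generated by $H$ and the translations. Its degree is $p^{16}$.

\begin{lemma}
The group $G$ is primitive and basic.
\end{lemma}

\begin{proof}
The module $M$ is absolutely irreducible for $\SL(2,p)\times\SL(2,p)$, and $W$ is absolutely irreducible for $A_5$. So $V$ is irreducible.

Suppose that $H$ permutes the summands of a direct decomposition of $V$. There are at most $16$ summands, so elements of order $p$ fix each of them. Such elements generate $\SL(2,p)$. The summands are therefore invariant under $\SL(2,p)\times\SL(2,p)$, and so have the form $M\otimes W_i$ with $W=\bigoplus W_i$. There are at most four subspaces $W_i$, so $A_5$ fixes each of them. Hence there is only one summand.
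\end{proof}

\begin{proof}[Proof of Theorem~\ref{basic}]
Let $\Gamma$ be the Cayley graph on $V$ with connection set
\[
\{\,A\otimes w_i\ :\ A\in M\text{ invertible},\ 1\le i\le5\,\}.
\]
It is preserved by $G$. Let $R$ be the graph on $F\times F$ in which two pairs are adjacent if they differ in exactly one coordinate. We construct a surjective homomorphism $\Gamma\to R$, and homomorphisms $R\to\Gamma$ of $p$ different ranks.

Let $\mu_1$ and $\mu_2$ be the linear functionals on $W$ whose values on $w_1,\ldots,w_5$ are $(1,-1,0,0,0)$ and $(0,0,1,1,-2)$ respectively. Define a linear map $\pi:V\to F\times F$ by
\[
A\otimes w\ \mapsto\ \bigl(\mu_1(w)A(1),\ \mu_2(w)A(1)\bigr).
\]
It is surjective. For each $i$, exactly one of $\mu_1(w_i)$ and $\mu_2(w_i)$ is non-zero. Also $A(1)\ne0$ when $A$ is invertible. So $\pi$ is a homomorphism $\Gamma\to R$.

For the other direction we use Andr\'e's construction of translation planes \cite{andre}. Let $\nu(y)=y^{p+1}$ be the norm from $F$ to $\GF(p)$, and let $J\subseteq\GF(p)\setminus\{0\}$. For $x,y\in F$, define $A_J(x,y)\in M$ by
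\[
A_J(x,y)(z)=\begin{cases}xz+yz&\text{if }\nu(y)\notin J,\\ xz+yz^p&\text{if }\nu(y)\in J.\end{cases}
\]
If only $x$ is changed, the difference of the two maps is $z\mapsto(x-x')z$. If only $y$ is changed, then up to sign the difference is one of
\[
z\mapsto(y-y')z,\qquad z\mapsto(y-y')z^p,\qquad z\mapsto yz-y'z^p,
\]
and in the last case $\nu(y)\ne\nu(y')$. All these maps are invertible. For the last one, a solution of $yz=y'z^p$ with $z\ne0$ would give $\nu(y)=\nu(y')$. So $(x,y)\mapsto A_J(x,y)\otimes w_1$ is a homomorphism $R\to\Gamma$.

Distinct pairs $(\alpha,\beta)\in F\times F$ give distinct maps $z\mapsto\alpha z+\beta z^p$. The maps $A_J(x,y)$ are exactly those with $\beta=0$ or $\nu(\beta)\in J$. Composing with $\pi$, we obtain an endomorphism of $\Gamma$ of rank
\[
p^2\bigl(1+(p+1)|J|\bigr).
\]
As $|J|$ runs from $0$ to $p-1$, this gives $p=n^{1/16}$ non-synchronizing ranks.
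\end{proof}

\section{Problems}\label{s:problems}

By Theorem~\ref{nine}, the quantity in our first problem is at least $1/36$. The conjecture of \cite{abcrs} on ranks greater than $n/2$ would imply that it is at most $1/2$.

\begin{problem}
Determine the upper limit of $|\NS(G)|/n$, as $n\to\infty$, over primitive groups $G$ of degree $n$.
\end{problem}

Proposition~\ref{limit} rests on the absence of kernel classes of size $1$. A positive answer to the next question would prove the conjecture just mentioned, since a map of rank greater than $n/2$ has such a class.

\begin{problem}
Does a primitive group synchronize every non-permutation which has a kernel class of size $1$?
\end{problem}

There is a wide gap between Theorems~\ref{linear} and~\ref{basic}.

\begin{problem}
Is $|\NS(G)|=o(n)$ for basic primitive groups? Can an almost simple primitive group have $n^c$ non-synchronizing ranks, for a fixed $c>0$ and arbitrarily large $n$?
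\end{problem}

Finally, Theorem~\ref{linear} says nothing when $G_0$ is synchronizing.

\begin{problem}
Let $G_0$ be a fixed non-regular synchronizing group. How does $|\NS(G_0\wr S_a)|$ grow with $a$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ao}
N. Alon and A. Orlitsky, Source coding and graph entropies, \emph{IEEE Trans. Inform. Theory} \textbf{42} (1996), 1329--1339.

\bibitem{andre}
J. Andr\'e, \"Uber nicht-Desarguessche Ebenen mit transitiver Translationsgruppe, \emph{Math. Z.} \textbf{60} (1954), 156--186.

\bibitem{abc}
J. Ara\'ujo, W. Bentz and P. J. Cameron, Primitive permutation groups and strongly factorizable transformation semigroups, \emph{J. Algebra} \textbf{565} (2021), 513--530.

\bibitem{abcrs}
J. Ara\'ujo, W. Bentz, P. J. Cameron, G. Royle and A. Schaefer, Primitive groups, graph endomorphisms and synchronization, \emph{Proc. London Math. Soc.} \textbf{113} (2016), 829--867.

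\bibitem{ac}
J. Ara\'ujo and P. J. Cameron, Primitive groups synchronize non-uniform maps of extreme ranks, \emph{J. Combin. Theory Ser. B} \textbf{106} (2014), 98--114.

\bibitem{acs}
J. Ara\'ujo, P. J. Cameron and B. Steinberg, Between primitive and 2-transitive: synchronization and its friends, \emph{EMS Surv. Math. Sci.} \textbf{4} (2017), 101--184.

\bibitem{as}
F. Arnold and B. Steinberg, Synchronizing groups and automata, \emph{Theoret. Comput. Sci.} \textbf{359} (2006), 101--110.

\bibitem{cameron}
P. J. Cameron, Synchronizing groups and weakly perfect graphs: a survey, arXiv:2609.12811 (2026).

\bibitem{dm}
J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Graduate Texts in Mathematics \textbf{163}, Springer, New York, 1996.

\bibitem{neumann}
P. M. Neumann, Primitive permutation groups and their section-regular partitions, \emph{Michigan Math. J.} \textbf{58} (2009), 309--322.

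\bibitem{rystsov}
I. K. Rystsov, Quasioptimal bound for the length of reset words for regular automata, \emph{Acta Cybernet.} \textbf{12} (1995), 145--152.

\end{thebibliography}

\end{document}
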